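\documentclass[11pt]{article}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\CP}{\mathbb{C}P}
\newcommand{\tri}{\mathcal{T}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{A short proof that the $K3$ surface has trisection genus $22$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Spreer and Tillmann determined the trisection genus of the $K3$ surface with the help of a computer. We give a short proof by hand. A quartic surface, previously studied by Zupan, is cut into three pieces by comparing the moduli of its coordinates. One polynomial vector field shows that the pieces are balls, and the triangle inequality shows that they meet in handlebodies of genus $22$. We also prove that every trisection into three balls is supported by a singular triangulation. This recovers the theorem of Spreer and Tillmann on standard simply connected PL $4$-manifolds.
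\end{abstract}

\section{Introduction}

A \emph{trisection}, in the sense of Gay and Kirby~\cite{GK}, divides a closed $4$-manifold $M$ into three $4$-dimensional $1$-handlebodies. Any two of them meet in a $3$-dimensional handlebody, and all three meet in a closed \emph{central surface}. The least genus of such a surface is the \emph{trisection genus} $g(M)$. For simply connected $M$, the Euler characteristic gives $g(M)\ge\beta_2(M)$, and the difficulty is to construct a trisection attaining this bound. Spreer and Tillmann did so for the $K3$ surface, the $4$-manifold underlying the Fermat quartic in $\CP^3$.

\begin{theorem}[{\cite[Theorem 1]{ST}}]\label{thm:main}
The $K3$ surface satisfies $g(K3)=\beta_2(K3)=22$.
\end{theorem}

The purpose of this paper is to give an elementary proof. We use the quartic
\[
X=\{[x:y:z:w]\in\CP^3 \;:\; w^4=x^3y+y^3z+z^3x\}
\]
and divide it according to which of $|x|$, $|y|$, $|z|$ is largest. In the chart $z=1$, one of the pieces is the set $\max(|x|,|y|^3)\le 1$. The key observation, which takes a few lines to check, is that this maximum has no critical point in the piece other than its minimum. The piece is therefore a ball.

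Following~\cite{ST}, call a simply connected PL $4$-manifold \emph{standard} if it is a possibly empty connected sum of copies of $\CP^2$, $S^2\times S^2$ and $K3$, each with either orientation. The second theorem of~\cite{ST} extends the first to these manifolds and realises the trisections combinatorially (see Definition~\ref{def:supported}).

\begin{theorem}[{\cite[Theorem 2]{ST}}]\label{thm:standard}
Every standard simply connected PL $4$-manifold $M$ satisfies $g(M)=\beta_2(M)$, and some singular triangulation of $M$ supports a trisection of this genus.
\end{theorem}

We deduce this by showing that \emph{every} trisection into three balls is supported by a singular triangulation. That argument is not needed for Theorem~\ref{thm:main}.

\medskip

\textbf{Earlier proofs.} The proof in~\cite{ST} takes a triangulation of $K3$ with $134$ pentachora, due to Basak and Spreer, and checks a collapsibility condition by computer. Lambert-Cole and Meier~\cite{LCM} develop resolutions and branched covers of bridge trisected surfaces, and obtain minimal genus trisections of many complex surfaces, including $K3$. Isoshima~\cite{Iso} starts from a Kirby diagram of the elliptic surface $E(n)$ and reaches genus $12n-2$ by a sequence of handle slides and destabilisations.

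The closest work is that of Zupan~\cite[Theorem 1.5 and Corollary 1.6]{Zupan}, to whom the trisection of $X$ used here is due. He proves that the curves $x^{d-1}y+y^{d-1}z+z^{d-1}x=0$ are in efficient bridge position in $\CP^2$, identifies their shadow diagrams, and passes to branched covers as in~\cite{LCM}. This route requires a four-dimensional unknotting statement: the curve must meet each $4$-ball of $\CP^2$ in a boundary parallel disc. Our contribution to Theorem~\ref{thm:main} is to bypass that statement by working directly on $X$ (Lemmas~\ref{lem:regular} and~\ref{lem:ball}). We never have to identify the disc or the knot that bounds it, and we use no diagrams and no results on bridge trisections. The seven trivial arcs in Lemma~\ref{lem:handlebody} are part of Zupan's analysis, and we include their short derivation for completeness.

\medskip

\textbf{Overview.} Section~\ref{sec:prelim} contains the definitions and the lower bound. Theorem~\ref{thm:main} is proved in Section~\ref{sec:K3}, and Theorem~\ref{thm:standard} in Section~\ref{sec:standard}.

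\section{Preliminaries}\label{sec:prelim}

\subsection{Manifolds and trisections}

The non-singular quartics in $\CP^3$ form a connected family, being the complement of a proper algebraic subset in the space of all quartics. By Ehresmann's fibration theorem they are all diffeomorphic to the $K3$ surface. In Section~\ref{sec:K3} we work with smooth manifolds with corners, and round the corners when naming a diffeomorphism type. As usual, a compatible triangulation~\cite{Whitehead} turns a smooth trisection into a piecewise linear (PL) one.

\begin{definition}[Trisection]
A \emph{$(g;g_0,g_1,g_2)$-trisection} of a closed, connected, orientable $4$-manifold $M$ is a decomposition $M=H_0\cup H_1\cup H_2$ into submanifolds with disjoint interiors such that
\begin{enumerate}
\item $H_i$ is a $4$-dimensional $1$-handlebody of genus $g_i$,
\item $\Sigma=H_0\cap H_1\cap H_2$ is a closed connected surface of genus $g$, and
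\item for $i\neq j$, the intersection $H_i\cap H_j$ is a $3$-dimensional handlebody with boundary $\Sigma$.
\end{enumerate}
\end{definition}

\subsection{An elementary fact}

The following is well known, and holds in both the smooth and the PL category.

\begin{lemma}\label{lem:euler}
If $M$ has a $(g;0,0,0)$-trisection, then $g(M)=g=\beta_2(M)$.
\end{lemma}

\begin{proof}
For any $(h;h_0,h_1,h_2)$-trisection of $M$, inclusion--exclusion gives
\[
\chi(M)=\sum_i(1-h_i)-3(1-h)+(2-2h)=2+h-h_0-h_1-h_2 .
\]
Hence $h\ge\chi(M)-2=g$. By van Kampen's theorem $M$ is simply connected, so $\chi(M)-2=\beta_2(M)$.
\end{proof}

\subsection{Trisections supported by triangulations}

The notions in this subsection come from~\cite{BHRT,ST} and are used only in Section~\ref{sec:standard}. A \emph{singular triangulation} presents $M$ as a finite set of pentachora ($4$-simplices) with their facets glued in pairs. A \emph{tricolouring} gives each vertex one of the colours $0,1,2$ so that, in every pentachoron, two colours occur twice and one occurs once. Let $e_0,e_1,e_2$ be the vertices of a triangle $\Delta^2$, and let $Q_i$ be the closed star of $e_i$ in its barycentric subdivision. Let $\mu\colon M\to\Delta^2$ be the map that is affine on simplices and sends the vertices of colour $i$ to $e_i$.

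\begin{definition}[Supported trisection]\label{def:supported}
A singular triangulation \emph{supports} a trisection if it has a tricolouring for which each graph $\mu^{-1}(e_i)$ is connected, each $\mu^{-1}(Q_i\cap Q_j)$ with $i\ne j$ collapses onto a graph, and the trisection is isotopic to the decomposition into the sets $\mu^{-1}(Q_i)$.
\end{definition}

\section{Trisection genus of the $K3$ surface}\label{sec:K3}

Let $H_0$, $H_1$ and $H_2$ be the subsets of $X$ on which $\max(|x|,|y|,|z|)$ equals $|z|$, $|x|$ and $|y|$, respectively. Permuting $x,y,z$ cyclically preserves $X$ and permutes these sets cyclically. It therefore suffices to study $H_0$ and $H_0\cap H_2$. On $H_0$ we may put $z=1$. With
\[
m=x^2y,\qquad f(x,y)=x^3y+y^3+x=y^3+x(1+m),
\]
we have
\[
H_0=\{(x,y,w)\in\mathbb{C}^3 \;:\; w^4=f(x,y),\ |x|\le1,\ |y|\le1\},
\]
and $|m|\le1$ on this set. The partial derivatives of $f$ satisfy
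\begin{equation}\label{eq:partials}
f_x=1+3m,\qquad yf_y=3f-x(3+2m).
\end{equation}
A singular point of $X$ in $H_0$ would have $w=f=f_x=f_y=0$. The second identity then forces $x=0$, and the first gives $f_x=1$, a contradiction. So $X$ is non-singular, and hence diffeomorphic to the $K3$ surface.

Consider the vector field
\[
V=x(3+2m)\,\partial_x+y(1+3m)\,\partial_y+\tfrac34\,w(1+3m)\,\partial_w .
\]
By~\eqref{eq:partials} we have $V(w^4-f)=3(1+3m)(w^4-f)$, so $V$ is tangent to $X$. Finally, put
\[
\rho=\max(|x|,|y|^3).
\]
Then $H_0=\{\rho\le1\}$, and $\rho$ vanishes on $X$ only at $o=(0,0,0)$. At a point $p\neq o$, call each of the functions $|x|$ and $|y|^3$ \emph{active} if its value is $\rho(p)$. An active function is non-zero at $p$, and hence smooth near $p$.

\begin{lemma}\label{lem:regular}
At every $p\in H_0\setminus\{o\}$, the differentials of the active functions are linearly independent on $T_pX$.
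\end{lemma}

\begin{proof}
If $w\neq0$, then $x,y$ are local coordinates on $X$ and the claim is clear. If $w=0$, then $y^3=-x(1+m)$, and since $p\ne o$ both $x$ and $y$ are non-zero. For $\lambda\in\mathbb{C}$, the derivatives of $\log|x|$ and $\log|y|$ along the tangent vector $\lambda V$ are
\[
\re\big(\lambda(3+2m)\big)\qquad\text{and}\qquad\re\big(\lambda(1+3m)\big).
\]
The first of these real linear forms in $\lambda$ is non-zero because $|m|\le1$. If $|y|^3$ is active, then $|1+m|\ge1$, so $m\ne-1/3$ and the second form is non-zero. If both functions are active, then $|1+m|=1$ and $0<|m|\le1$, so $m$ is not real. In this case the two forms are independent, because
\[
\im\big((1+3m)(3+2\overline m)\big)=7\im m\neq0. \qedhere
\]
\end{proof}

Applied at the level $\rho=1$, the lemma shows that $H_0$ is a manifold with corners. Its two faces are $H_0\cap H_1=\{|x|=1\}$ and $H_0\cap H_2=\{|y|=1\}$, and they meet transversally along their common boundary $\Sigma=H_0\cap H_1\cap H_2$.

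To recognise $H_0$ we patch vector fields in the standard way, as in Milnor's cone lemma~\cite[\S2]{Milnor} and in the critical point theory of Grove and Shiohama~\cite{GS}.

\begin{lemma}\label{lem:ball}
$H_0$ is a $4$-ball.
\end{lemma}

\begin{proof}
Call a tangent vector \emph{ascending} if every active function has positive derivative along it. This condition is convex. It is also open, since an inactive function stays inactive nearby. By Lemma~\ref{lem:regular}, there is an ascending vector at each point of $H_0\setminus\{o\}$.

Near $o$, both $3+2m$ and $1+3m$ have positive real part, so $V$ strictly increases each of $|x|$, $|y|$, $|w|$ that is non-zero. Moreover, $y,w$ are local coordinates on $X$ at $o$, since $f_x(0,0)=1$. Thus $V$ is ascending on a punctured neighbourhood of $o$, and it points out of every small coordinate ball $B=\{|y|^2+|w|^2\le\varepsilon\}$.

A partition of unity now gives a smooth vector field that is ascending on $H_0\setminus\{o\}$ and equals $V$ on such a ball $B$. It enters the compact set $W=H_0\setminus\operatorname{int}B$ transversally through $\partial B$ and leaves it transversally through both faces of $H_0$. By compactness, $\rho$ grows along flow lines in $W$ at a rate bounded below by a positive constant. Every flow line in $W$ therefore runs from $\partial B$ to $\partial H_0$ in finite time. Hence $W\cong\partial B\times[0,1]$, and $H_0$ is a ball.
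\end{proof}

\begin{lemma}\label{lem:handlebody}
$H_0\cap H_2$ is a handlebody of genus $22$.
\end{lemma}

\begin{proof}
Forgetting $w$ exhibits $H_0\cap H_2$ as a $4$-fold cyclic cover of the solid torus $T=\{|x|\le1,\ |y|=1\}$, branched along $L=T\cap\{f=0\}$. The proof of Lemma~\ref{lem:regular} shows that the curve $f=0$ is transverse to $T$ and to $\partial T$, and that $dy\neq0$ on its tangent lines at points of $L$. So $L$ is a properly embedded smooth $1$-manifold, nowhere tangent to the discs $y=\text{const}$.

Write $x=re^{i\theta}$ and $y=e^{i\varphi}$. After division by $y^3$, the equation of $L$ becomes
\begin{equation}\label{eq:triangle}
1+ru+r^3v=0,\qquad\text{where } u=e^{i(\theta-3\varphi)},\quad v=e^{i(3\theta-2\varphi)} .
\end{equation}
It says that $1$, $ru$ and $r^3v$ are the sides of a triangle, with lengths $1$, $r$ and $r^3$. Define $r_0\in(0,1)$ by $r_0+r_0^3=1$. There is no such triangle for $r<r_0$, there is one degenerate triangle for $r=r_0$, and there are two non-degenerate ones, mirror images of each other, for $r_0<r\le1$. So the solutions $(r,u,v)$ of~\eqref{eq:triangle} form one arc with both ends on $r=1$. This arc projects injectively to the $(u,v)$-torus, since each of the triangles is determined by its side $1$ and the directions of the other two sides.

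The map $(\theta,\varphi)\mapsto(u,v)$ is a covering of tori of degree
$\det\left(\begin{smallmatrix}1&-3\\3&-2\end{smallmatrix}\right)=7$.
Hence $L$ consists of seven arcs, and radial projection embeds $L$ in $\partial T$. The radial segments from $L$ to $\partial T$ thus sweep out seven disjoint discs. Thin regular neighbourhoods of these discs are balls $B_1,\dots,B_7$, each meeting $L$ in one unknotted arc. The closure $T'$ of their complement is a solid torus that misses $L$ and meets each $B_j$ in a disc.

The preimage of the core circle $\{x=0\}\subset T'$ is $\{w^4=y^3,\ |y|=1\}$, which is connected. So the preimage of $T'$ is one solid torus. The preimage of each $B_j$ is a ball, attached to this solid torus along four discs. The union is a handlebody of genus $1+7\cdot3=22$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemmas~\ref{lem:ball} and~\ref{lem:handlebody} and the cyclic symmetry, $X=H_0\cup H_1\cup H_2$ is a $(22;0,0,0)$-trisection of the $K3$ surface. Now apply Lemma~\ref{lem:euler}.
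\end{proof}

\section{Trisection genus of the standard simply connected PL $4$-manifolds}\label{sec:standard}

This section is in the PL category; see~\cite{RS} for regular neighbourhoods and derived subdivisions. We refine a trisection to a cell decomposition and take its dual, in analogy with the duality between special spines and triangulations of $3$-manifolds~\cite{Matveev}. For a related construction of triangulations inducing trisections, which starts from Kirby diagrams, see Casali and Cristofori~\cite{CC}. Unlike those in~\cite{ST}, our triangulations are not designed to be small.

\begin{proposition}\label{prop:supported}
Every $(g;0,0,0)$-trisection $M=H_0\cup H_1\cup H_2$ is supported by a singular triangulation.
\end{proposition}

\begin{proof}
Read indices modulo $3$ and put $Y_i=H_i\cap H_{i+1}$, so that $\partial H_i=Y_{i-1}\cup Y_i$.

\smallskip
\emph{Curves.} Choose a system $\mathcal{D}_i$ of $g$ disjoint properly embedded discs cutting $Y_i$ into a ball. If $g=0$, take instead one disc cutting $Y_i$ into two balls. Let $\alpha_i\subset\Sigma$ be the system of their boundary curves. By isotopies of the discs we arrange that
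\begin{enumerate}
\item[(a)] the three systems cross transversally, without triple points,
\item[(b)] every curve of $\alpha_{i+1}$ meets $\alpha_i$, and
\item[(c)] every component of $\Sigma\setminus(\alpha_0\cup\alpha_1\cup\alpha_2)$ is an open disc.
\end{enumerate}
General position gives (a). For (b), push a finger of the given curve along a path in $\Sigma\setminus\alpha_{i+1}$ until it crosses $\alpha_i$. Each boundary component of a complementary region then contains arcs of two different systems. So a region that is not a disc contains an essential arc with ends on different systems. A finger move along this arc cuts the region along it, and finitely many such moves give (c).

\smallskip
\emph{Cells.} Identify a neighbourhood of $\Sigma$ with $\Sigma\times B^2$ so that $H_i$ corresponds to $\Sigma\times S_i$, where $S_0,S_1,S_2$ are three sectors of the disc $B^2$. For $D\in\mathcal{D}_i$, let $N(D)$ be a thin regular neighbourhood of $D$ in $H_i$. Choose it to have the form $A(D)\times S_i$ close to $\Sigma$, where $A(D)$ is a thin annulus about $\partial D$. These annuli overlap in one small square at each crossing. Since $D$ is a disc in $\partial H_i$, the set $N(D)$ is a $4$-ball whose frontier in $H_i$ is a $3$-ball. For the same reason, the closure $H_i'$ of $H_i\setminus\bigcup_{D\in\mathcal{D}_i}N(D)$ is a $4$-ball. Call $H_i'$ and these $N(D)$ the \emph{bricks of colour $i$}.

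Near a corner of a crossing square there are five bricks. In suitable coordinates $(s,t)$ on $\Sigma$, and with $\{i,j,l\}=\{0,1,2\}$, they are
\begin{equation}\label{eq:model}
\{\pm s\ge0\}\times S_i,\qquad\{\pm t\ge0\}\times S_j,\qquad\mathbb{R}^2\times S_l .
\end{equation}
Near any other point of $M$, the bricks look as they do near some point of this model other than the origin. So an intersection of $k$ distinct bricks is a $(5-k)$-manifold, and its boundary consists of those of its points that lie in a further brick. We claim that all its components are balls.

If the $k$ bricks have one colour, this was noted above. If they have two colours, say $i$ and $i+1$, the intersection lies in $Y_i$. The bricks of colour $i$ cut $Y_i$ into balls along two parallel copies of each disc of $\mathcal{D}_i$. By (b), the system $\alpha_{i+1}$ meets the boundaries of these balls in arcs. The bricks of colour $i+1$ cut off a thin neighbourhood, of the form half-disc times interval, of each such arc. The resulting pieces are balls, and they meet in discs and arcs. If all three colours occur, the components are the faces, edges and vertices into which the curves $\partial A(D)$ divide $\Sigma$. These are balls by (b) and (c). This proves the claim, so the components are the cells of a regular PL cell decomposition of $M$.

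\smallskip
\emph{The dual triangulation.} The cells containing a given cell $c$ correspond to the non-empty sets of bricks containing $c$. The dual of $c$ is therefore a simplex with one vertex for each such brick, and the dual decomposition is a singular triangulation $\tri$ of $M$. Give each vertex of $\tri$ the colour of its brick. The pentachora are dual to the corners of the crossing squares, so this is a tricolouring by~\eqref{eq:model}. The graph $\mu^{-1}(e_i)$ is connected, as $H_i'$ meets every other brick of colour $i$.

In a first derived subdivision of $\tri$, each brick is the closed star of its dual vertex. Up to isotopy, the subdivision point of a simplex $\sigma$ may be placed anywhere in its interior, and we place it over the barycentre of $\mu(\sigma)$. Then $\mu$ is a simplicial map to the barycentric subdivision of $\Delta^2$. Consider a point in the open simplex given by a flag $\sigma_0<\dots<\sigma_k$. It lies in $H_i$ exactly when $\sigma_0$ has a vertex of colour $i$, and this holds exactly when its image lies in $Q_i$. Thus $\mu^{-1}(Q_i)=H_i$. Finally, $\mu^{-1}(Q_i\cap Q_{i+1})=Y_i$ is a handlebody, so it collapses onto a graph.
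\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:standard}]
The manifolds $S^4$, $\CP^2$ and $S^2\times S^2$ have $(g;0,0,0)$-trisections with $g=0$, $1$ and $2$, respectively, and all four parameters add under the connected sum of trisections~\cite[\S2]{GK}. Together with Section~\ref{sec:K3}, this gives every standard $M$ a trisection into three balls. By Lemma~\ref{lem:euler} its genus is $g(M)=\beta_2(M)$, and by Proposition~\ref{prop:supported} it is supported by a singular triangulation.
\end{proof}

\end{document}
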